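\documentclass[a4paper,12pt]{article}
\usepackage[body={165mm,225mm}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\Kb}{\mathbb K}
\newcommand{\code}{\overline{P}}
\DeclareMathOperator{\rank}{rank}

\title{An Elementary Proof of the Affine Linear Solution for the
2-Face Colorable Gauss Code Problem in the Klein Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\code$ be a cyclic word in which each of $n$ labels appears twice. A
\emph{lacet} for $\code$ is a closed curve on a surface which meets its own
crossings in the order $\code$ and whose faces are properly $2$-colored.
A theorem of Lins, Oliveira-Lima and Silva describes the lacets in the sphere,
the projective plane and the Klein bottle by at most $n(n-1)/2$ linear
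equations in $2n$ unknowns over $\Z_2$. We prove this theorem by counting
faces and performing one pivot on a symmetric matrix. Apart from elementary
linear algebra, only the classification of closed surfaces is assumed. All the
equations are given by a single formula, which also restores a class of
equations omitted in the original preprint.

\medskip\noindent\textbf{Keywords:} Gauss codes, lacets, Klein bottle,
interlace matrix, checkerboard colorings

\smallskip\noindent\textbf{Mathematics Subject Classification:} primary 05C10;
secondary 05C50, 05C85
\end{abstract}

\section{Introduction}

A \emph{Gauss code} is a cyclic word $\code=w_1w_2\cdots w_{2n}$ containing
each label of $E=\{1,\dots,n\}$ exactly twice, where $n\ge1$. It defines a
$4$-regular graph $G$ on $E$, with an edge $e_j$ from $w_j$ to $w_{j+1}$ for
each $j$ modulo $2n$. Embed $G$ in a closed surface so that the faces are open
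disks and the curve $e_1e_2\cdots e_{2n}$ crosses itself at every vertex.
Suppose that the faces are colored \emph{shaded} and \emph{unshaded}, with
different colors on the two sides of each edge. We call the result a
\emph{lacet} for $\code$. Two lacets are equal if they differ by a
color-preserving homeomorphism which is the identity on $G$. A $2$-face
colorable realization of $\code$ thus gives two lacets, one for each coloring.

Rosenstiehl \cite{Ro} characterized algebraically the codes with a lacet in
the sphere $\Sph$; see \cite{STZ} for a matrix form. The projective plane
$\RP$ was settled in \cite{Li,LRS}, and Crapo and Rosenstiehl \cite{CR} gave
conditions for the torus and the Klein bottle $\Kb$. Lins, Oliveira-Lima and
Silva \cite{LOS03} then showed that one linear system covers $\Sph$, $\RP$ and
$\Kb$. Their argument uses combinatorial maps, results on cycle spaces quoted
from \cite{Li}, a chain of lemmas on the image of a linear map, and thirteen
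classes of equations. Their later paper \cite{LOS08} uses homology mod $2$ to
obtain a quadratic system for any surface, and reduces it to a linear one for
these three.

A different route is due to Manturov \cite{Ma} and to Friesen and Manturov
\cite{FM}. They replace the curve by an auxiliary Euler circuit which turns at
each vertex, and they count faces by quoting the circuit--nullity formula
\cite{CL,Tr}. In the Klein bottle the auxiliary circuit bounds either a
M\"obius band or a disk, and the second case is reduced to the first by a
surgery. This gives a fast test for existence, but not one system describing
all the lacets.

We also count faces, but we do so directly on $\code$ and prove the counting
formula in a few lines. One pivot then finishes the proof. No homology, theory
of maps or auxiliary circuit is needed, and the only cases are orientable and
non-orientable. The facts in Section 4 are known, as is the idea of
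linearizing a factorization; Section 7 gives the credits. What we offer is a
short and complete path from the definition of a lacet to the theorem.

Section 2 fixes the notation on an example and Section 3 states the results.
Sections 4 and 5 contain the whole proof. Section 6 has some remarks.

\section{An example and the matrices of a code}

Vectors and matrices are over $\Z_2$. The \emph{interlace matrix} $A$ has
$A_{xy}=1$ if $x\ne y$ and these labels alternate,
$\cdots x\cdots y\cdots x\cdots y\cdots$, in the cyclic word $\code$. Its
other entries are $0$. Put $o_x=\sum_yA_{xy}$, and call $x$ \emph{odd} if
$o_x=1$. If $x$ occupies the positions $p<q$, then for every $u\in\Z_2^E$
\begin{equation}\label{between}
(Au)_x=\sum_{p<j<q}u_{w_j},
\end{equation}
since a label occurring twice between $p$ and $q$ cancels. In particular
$o_x\equiv q-p-1 \pmod 2$.

For instance, the code $1456543873212876$ of \cite{LOS03} has the following
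data.
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
x&1&2&3&4&5&6&7&8\\ \hline
\{y: A_{xy}=1\}&2,6,7,8&1&7,8&6&6&1,4,5&1,3,8&1,3,7\\ \hline
o_x&0&1&0&1&1&1&1&1\\ \hline
\end{array}
\]

For $\gamma\in\Z_2^E$ let $C_\gamma=A+\operatorname{diag}(\gamma)$ and
$B_\gamma=C_\gamma(C_\gamma+I)$. Expanding the product gives
\begin{equation}\label{entries}
(B_\gamma)_{xy}=(A^2)_{xy}+A_{xy}(1+\gamma_x+\gamma_y).
\end{equation}
So $B_\gamma$ is symmetric, its entries are affine functions of $\gamma$, and
its diagonal is $o$.

A lacet determines a vector $\gamma$ as follows. Write $j^-$ for the final
half of $e_{j-1}$ and $j^+$ for the initial half of $e_j$. The curve crosses
itself at $x=w_p=w_q$ exactly when the half-edges surround $x$ in the cyclic
order $p^-,q^-,p^+,q^+$, up to reversal. The four corners at $x$ therefore
form two opposite pairs,
\[
T_0(x)=\{p^+q^-,\ p^-q^+\},\qquad T_1(x)=\{p^-q^-,\ p^+q^+\}.
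\]
One pair is shaded and the other is not. Define $\gamma_x$ so that
$T_{\gamma_x}(x)$ is the shaded pair. The crossings with $\gamma_x=1$ are the
black vertices of \cite{LOS03}, and $B_\gamma$ is the matrix of the map called
$b_P$ there. By Proposition \ref{param} below, each $\gamma$ comes from
exactly one lacet. We denote this lacet by $P'_\gamma$ and its surface by
$S_\gamma$.

\section{Statement of the Main Results}

If $o\ne0$, let $z$ be the least odd label, and call $\delta\in\Z_2^E$
\emph{normalized} when $\delta_z=0$. If $o=0$, only $\delta=0$ is called
normalized.

\begin{proposition}[Main Lemma]\label{lemma}
The surface $S_\gamma$ is $\Sph$, $\RP$ or $\Kb$ if and only if there is
$\delta\in\Z_2^E$ such that
\begin{equation}\label{matrix}
B_\gamma=oo^T+o\delta^T+\delta o^T.
\end{equation}
In that case exactly one such $\delta$ is normalized. For this $\delta$, the
surface is $\Sph$ if $o=0$, it is $\RP$ if $o\ne0$ and $\delta=0$, and it is
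$\Kb$ if $\delta\ne0$.
\end{proposition}

\begin{proposition}[Main Theorem]\label{theorem}
From a Gauss code $\code$ on $n$ labels one can compute, in polynomial time, a
matrix $L\in\Z_2^{m\times2n}$ and a vector $r\in\Z_2^m$, with
$m\le n(n-1)/2$, such that the system $L\xi=r$ in the unknowns
$\xi=(\gamma,\delta)$ has the following properties.
\begin{enumerate}
\item[(a)] The map $(\gamma,\delta)\mapsto P'_\gamma$ sends the solutions onto
the lacets for $\code$ in $\Sph$, $\RP$ and $\Kb$. It restricts to a bijection
between the solutions with normalized $\delta$ and these lacets.
\item[(b)] If there is no such lacet, then some $\nu\in\Z_2^m$ satisfies
$\nu^TL=0$ and $\nu^Tr=1$.
\item[(c)] If $n\ge5$, the system can be chosen so that $\delta$ is normalized
in every solution.
\end{enumerate}
\end{proposition}

In \cite{LOS03} a solution records a lacet together with a partition of the
labels, namely a vector $\delta$ satisfying \eqref{matrix}. In that sense the
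system \eqref{system} below gives a one-to-one correspondence for every $n$.
Part (c) gives a one-to-one correspondence with the lacets alone. We show in
Section 6 that its hypothesis $n\ge5$ cannot be weakened.

\section{Face counting and a Parity Theorem}

\begin{proposition}\label{param}
Each $\gamma\in\Z_2^E$ comes from exactly one lacet for $\code$.
\end{proposition}

\begin{proof}
Joining the half-edges at each $x$ according to $T_{\gamma_x}(x)$ splits the
edges of $G$ into closed trails. The pairings $T_{1+\gamma_x}(x)$ give a
second family of closed trails. In a lacet with vector $\gamma$, these
families are the boundaries of the shaded and of the unshaded faces. So there
is at most one such lacet.

Conversely, attach a shaded disk along each trail of the first family and an
unshaded disk along each trail of the second. Every edge lies on one disk of
each color. At every vertex the four corners close up into the single cycle
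$p^-,q^-,p^+,q^+$. The result is therefore a closed surface, carrying a lacet
with vector $\gamma$.
\end{proof}

\begin{proposition}\label{euler}
The Euler characteristic of $S_\gamma$ is $2-\rank B_\gamma$.
\end{proposition}

\begin{proof}
Let $s$ be the number of shaded faces. There are $2^s$ ways to give the edges
$e_j$ values $f_j\in\Z_2$ which are constant around each shaded face. We count
them again by their \emph{jumps} $f_{j-1}+f_j$. The conditions on $f$ at
$x=w_p=w_q$, with $p<q$, are
\[
f_p=f_{q-1},\ \ f_{p-1}=f_q\quad\text{if }\gamma_x=0;\qquad
f_{p-1}=f_{q-1},\ \ f_p=f_q\quad\text{if }\gamma_x=1.
\]
In both cases they say precisely that the jumps at $p$ and at $q$ have a
common value $u_x$, and that $f_p+f_{q-1}=\gamma_xu_x$. The sum $f_p+f_{q-1}$
is the total of the jumps strictly between $p$ and $q$, which is $(Au)_x$ by
\eqref{between}. Hence $f$ satisfies all the conditions if and only if its
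jumps are $u_{w_1},\dots,u_{w_{2n}}$ for some $u\in\ker C_\gamma$. Each such
$u$ comes from exactly two functions $f$, because every label occurs twice and
so these jumps add up to $0$. Thus $s=1+\dim\ker C_\gamma$.

Exchanging the colors shows that there are $1+\dim\ker(C_\gamma+I)$ unshaded
faces. Since $t$ and $t+1$ are coprime polynomials,
$\ker B_\gamma=\ker C_\gamma\oplus\ker(C_\gamma+I)$. Therefore
\[
\chi(S_\gamma)=n-2n+(2+\dim\ker B_\gamma)=2-\rank B_\gamma.\qedhere
\]
\end{proof}

\begin{proposition}[Parity Theorem]\label{parity}
The surface $S_\gamma$ is orientable if and only if $o=0$.
\end{proposition}

\begin{proof}
The surface is orientable when the faces can be oriented so that each edge
receives opposite directions from its two faces. Reverse the orientations of
the unshaded faces. The condition becomes that the edges can be directed so
that every face boundary is a directed trail. Equivalently, the half-edges
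$p^-,q^-,p^+,q^+$ around each vertex point alternately in and out.

Put $g_j=0$ if $e_j$ is directed along the curve, and $g_j=1$ otherwise. The
condition at $w_p=w_q$ reads $g_{p-1}=g_q\ne g_p=g_{q-1}$. It holds at every
vertex if and only if $g$ alternates along the curve and every difference
$q-p$ is odd. The curve has even length, so an alternating $g$ exists. Every
$q-p$ is odd exactly when $o=0$.
\end{proof}

\section{Proofs of the Main Lemma and of the Main Theorem}

\begin{proof}[Proof of the Main Lemma]
Write $B=B_\gamma$. We use Propositions \ref{euler} and \ref{parity} together
with the classification of closed surfaces.

If $o=0$, then $S_\gamma$ is orientable. It is one of the three surfaces if
and only if it is $\Sph$, that is, if and only if $B=0$. This is what
\eqref{matrix} says, for any $\delta$, and only $\delta=0$ is normalized.

Now let $o\ne0$. Then $S_\gamma$ is non-orientable and $B\neq0$. The surface
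is $\RP$ if $\rank B=1$, it is $\Kb$ if $\rank B=2$, and otherwise it is none
of the three. Over $\Z_2$, equation \eqref{matrix} is the same as
\begin{equation}\label{squares}
B=(o+\delta)(o+\delta)^T+\delta\delta^T,
\end{equation}
so it implies $\rank B\le2$.

Conversely, suppose that $\rank B\le2$. Let $b$ be column $z$ of $B$, so that
$b_z=o_z=1$, and put $N=B+bb^T$. The columns of $N$ lie in the column space of
$B$. Their $z$-coordinates are $0$, so they do not span $b$. Hence
$\rank N\le\rank B-1\le1$. The matrix $N$ is symmetric, with diagonal
$\delta:=o+b$, and its principal $2\times2$ minors vanish. Thus
\[
N_{xy}=(N_{xy})^2=N_{xx}N_{yy}=\delta_x\delta_y .
\]
So $B=bb^T+\delta\delta^T$, which is \eqref{squares}, and $\delta_z=0$.

For any normalized $\delta$, column $z$ of \eqref{matrix} reads $b=o+\delta$.
This proves uniqueness. Finally, $\rank B=1$ forces $N=0$ and so $\delta=0$,
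while $\delta=0$ gives $B=oo^T$, which has rank $1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Both sides of \eqref{matrix} are symmetric with diagonal $o$, so only the
entries above the diagonal need to be compared. By \eqref{entries}, equation
\eqref{matrix} is therefore equivalent to
\begin{equation}\label{system}
\boxed{\,A_{xy}(\gamma_x+\gamma_y)+o_y\delta_x+o_x\delta_y
=(A^2)_{xy}+A_{xy}+o_xo_y\quad(1\le x<y\le n).\,}
\end{equation}
These are $n(n-1)/2$ linear equations in $(\gamma,\delta)$, with coefficients
read off from $A$ and $A^2$. Take them as $L\xi=r$. Part (a) follows from
Proposition \ref{param} and the Main Lemma.

If there is no lacet in the three surfaces, then by (a) the vector $r$ is not
in the column space of $L$. Some linear form $\nu^T$ then vanishes on that
space and not on $r$. This is (b).

For (c) there is nothing to do if \eqref{system} is inconsistent. Otherwise
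append the normalization, $\delta_z=0$ or $\delta=0$. By (a) the system stays
consistent. Discarding dependent equations leaves at most $2n$ of them, and
$2n\le n(n-1)/2$ when $n\ge5$.
\end{proof}

In the example of Section 2 we have $z=2$. With $\delta_2=0$, the pairs
$(2,3),\dots,(2,8)$ and $(1,4)$ give $\delta=(1,0,0,1,1,0,0,0)$. The
interlaced pairs then give
\[
\gamma_1=\gamma_2=\gamma_6\ \ne\ \gamma_3=\gamma_4=\gamma_5=\gamma_7=\gamma_8,
\]
and the remaining equations hold. So in the three surfaces the code has just
one $2$-face colorable realization, with its two colorings. It lies in $\Kb$,
and it is the one in Figure 1 of \cite{LOS03}.

\section{Concluding Remarks}

The system \eqref{system} differs in one respect from the list of equations in
\cite{LOS03}. There the pairs with $A_{xy}=(A^2)_{xy}=0$, forming the class
$I_{13}$, are said to impose no condition. They do impose one when $x$ or $y$
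is odd. In the example, the pairs $(2,3)$ and $(2,4)$ give $\delta_3=0$ and
$\delta_2+\delta_4=1$. Only four of the sixteen vectors tabulated in
\cite{LOS03} satisfy these, two for each lacet.

Part (c) of the Main Theorem fails for each $n\le4$. For $n=1,2,3,4$, a
consistent system with $2n$ unknowns and at most $n(n-1)/2$ equations has at
least $4,8,8,4$ solutions, respectively. By \eqref{system}, the codes $11$,
$1122$, $123123$ and $12342143$ have only $2,4,2,2$ lacets in the three
surfaces. If fewer than $2n$ unknowns are allowed, the exception disappears:
delete from \eqref{system} the unknowns which the normalization sets to $0$.

The criterion for existence is unchanged if faces are not required to be
disks. Suppose that a curve in one of the three surfaces has properly
$2$-colored regions, not all of them disks. Take a regular neighborhood of the
curve and cap its boundary circles with disks. This keeps the coloring and
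strictly increases the Euler characteristic, so it gives a lacet in $\Sph$ or
$\RP$.

Proposition \ref{euler} also yields the quadratic system of \cite{LOS03} for
arbitrary surfaces. Indeed, $2-\chi(S_\gamma)\le k$ if and only if
$B_\gamma=XY^T$ for some $n\times k$ matrices $X$ and $Y$.

\section{Acknowledgements}

The Main Theorem and the unknowns $\gamma,\delta$ are due to Lins,
Oliveira-Lima and Silva \cite{LOS03}. Read column by column, \eqref{matrix} is
the table of four cases in their Main Lemma. The passage from a quadratic
system to a linear one, which appears here as the equivalence of
\eqref{squares} and \eqref{matrix}, should be credited to \cite{LOS08}.
Propositions \ref{param}, \ref{euler} and \ref{parity} go back to
\cite{Li,LRS}.

The count of shaded faces is a case of the extended Cohn--Lempel equality
\cite{CL,Tr}, and the jump vectors of single faces are essentially the core
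vectors of \cite{Tr2}. Manturov \cite{Ma} combines that equality with Euler's
formula for checkerboard embeddings, and tests orientability by alternating
edge directions. The existence of a factorization \eqref{squares} is a small
case of Albert's theorem on symmetric matrices in characteristic two
\cite{Al}. None of these results is assumed in the proofs above.

The description of \cite{LOS08} is from memory. Those of \cite{LRS} and
\cite{CR} follow the accounts in \cite{LOS03,Bo}.

\begin{thebibliography}{LOS08}

\bibitem[Alb38]{Al} A.~A. Albert, Symmetric and alternate matrices in an
arbitrary field, I, \emph{Trans. Amer. Math. Soc.} 43 (1938), 386--436.

\bibitem[Bou08]{Bo} M.~O. Bourgoin, Cohomology and immersed curves,
arXiv:0807.1311.

\bibitem[CL72]{CL} M. Cohn and A. Lempel, Cycle decomposition by disjoint
transpositions, \emph{J. Combin. Theory Ser. A} 13 (1972), 83--89.

\bibitem[CR01]{CR} H. Crapo and P. Rosenstiehl, On lacets and their manifolds,
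\emph{Discrete Math.} 233 (2001), 299--320.

\bibitem[FM13]{FM} T. Friesen and V.~O. Manturov, Checkerboard embeddings of
$*$-graphs into nonorientable surfaces, arXiv:1312.6342.

\bibitem[Lin80]{Li} S. Lins, \emph{Graphs of Maps}, Ph.D. thesis, University
of Waterloo, 1980; arXiv:math/0305058.

\bibitem[LOS03]{LOS03} S. Lins, E. Oliveira-Lima and V. Silva, An affine
linear solution for the 2-face colorable Gauss code problem in the Klein
bottle and a quadratic system for arbitrary closed surfaces,
arXiv:math/0301012.

\bibitem[LOS08]{LOS08} S. Lins, E. Oliveira-Lima and V. Silva, A homological
solution for the Gauss code problem in arbitrary surfaces, \emph{J. Combin.
Theory Ser. B} 98 (2008), 506--515.

\bibitem[LRS87]{LRS} S. Lins, B. Richter and H. Shank, The Gauss code problem
off the plane, \emph{Aequationes Math.} 33 (1987), 81--95.

\bibitem[Man08]{Ma} V.~O. Manturov, Embeddings of four-valent framed graphs
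into 2-surfaces, arXiv:0804.4245.

\bibitem[Ros76]{Ro} P. Rosenstiehl, Solution alg\'ebrique du probl\`eme de
Gauss sur la permutation des points d'intersection d'une ou plusieurs courbes
ferm\'ees du plan, \emph{C. R. Acad. Sci. Paris S\'er. A} 283 (1976),
551--553.

\bibitem[STZ07]{STZ} B. Shtylla, L. Traldi and L. Zulli, On the realization of
double occurrence words, arXiv:0709.2933.

\bibitem[Tra09]{Tr} L. Traldi, Binary nullity, Euler circuits and interlace
polynomials, arXiv:0903.4405.

\bibitem[Tra11]{Tr2} L. Traldi, On the linear algebra of local
complementation, arXiv:1101.1246.

\end{thebibliography}

\end{document}
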